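\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}

\title{Phase diagram of the planar adsorbing self-avoiding polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study self-avoiding polygons of the square lattice that are confined to a half-plane, attracted by its boundary and pulled away from it. In dimension three and higher, the free energy of such a ring polymer is the larger of two free energies of linear chains. In the plane this is false, and the phase diagram has been known only through bounds and numerical work.

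We prove three theorems. The first shows that the planar free energy exists for all values of the parameters and gives a min--max formula for it. The second determines the phase diagram. Rings adsorb at exactly the same critical point as walks, although their free energy is strictly smaller throughout the adsorbed phase. The mixed phase predicted by Guttmann, Janse van Rensburg, Jensen and Whittington exists, and we identify both of its boundaries. The third theorem shows that there are no other transitions and that all transitions are continuous.
\end{abstract}

\maketitle

\section{Introduction}

A polymer in a good solvent sticks to an attractive surface at low temperature, and it can be detached again by pulling on it. The standard lattice description uses self-avoiding walks in a half-space, rewarded for each contact with the boundary \cite{HTW82}. For a linear chain, attraction and pulling simply compete. The free energy is the larger of the two values obtained when one of the effects is switched off \cite{JW13}. Ring polymers behave in the same way in dimension at least three \cite{GJJW18}.

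Planar rings are different, because the lower side of the ring screens its upper side from the wall. Soteros \cite{S92} showed that their free energy departs from that of walks under strong attraction. This left open whether rings and walks adsorb at the same point. In the presence of a force, the numerical study in \cite{GJJW18} points to an additional phase, in which the ring is adsorbed and stretched at the same time. In this article we settle both questions and obtain the whole phase diagram.

\subsection*{Organization of the paper}
The model and the three main theorems are presented in Section \ref{s:model}. Section \ref{s:disc} relates them to earlier work. In Section \ref{s:dec} we introduce the families of paths used in the proofs and split a polygon into a lower and an upper side. Section \ref{s:phase} derives the phase diagram from the min--max formula, and Section \ref{s:formula} proves that formula. Regularity is treated in Section \ref{s:reg}. Section \ref{s:walk} identifies the free energy of the adsorbing walk in the form that we need.

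\section{The adsorbing self-avoiding polygon}\label{s:model}

\subsection{Description of the models}
Let $\mathcal S_n$ be the set of $n$-step self-avoiding walks $\omega=(\omega_i)_{i=0}^n$ on $\Z^2$ with $\omega_0=0$, and write $\omega_i=(x_i,y_i)$. Set $c_n=|\mathcal S_n|$ and $\mu=\lim c_n^{1/n}$. Let $\HH=\{(x,y)\in\Z^2:y\ge0\}$. The line $y=0$ is the \emph{wall}, and a vertex of a path lying on it is a \emph{contact}.

For even $n$, let $\mathcal P_n$ be the set of $n$-edge self-avoiding polygons in $\HH$ with at least one contact, counted up to horizontal translation. Let $v(P)$ be the number of contacts of $P$ and $h(P)$ its maximal height. Given an attraction $\alpha\in\R$ and a force $f\in\R$, we set
\begin{equation}\label{e:psi}
Z_n(\alpha,f)=\sum_{P\in\mathcal P_n}e^{\alpha v(P)+fh(P)},\qquad
\psi(\alpha,f)=\lim_{n\to\infty,\ n\text{ even}}\frac1n\log Z_n(\alpha,f).
\end{equation}
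The existence of this limit is part of Theorem \ref{t:formula}. We shall express it through linear chains of three kinds.

\smallskip
\emph{The pulled walk.} For $g,\varphi\in\R$, put
\[
c_n(g,\varphi)=\sum_{\omega\in\mathcal S_n}e^{gx_n+\varphi y_n},\qquad
\Lambda(g,\varphi)=\lim_n\frac1n\log c_n(g,\varphi)=\inf_n\frac1n\log c_n(g,\varphi).
\]
The limit exists by submultiplicativity. The function $\Lambda$ is convex, invariant under the lattice symmetries and $1$-Lipschitz in each variable. It is therefore nondecreasing in $|g|$ and $|\varphi|$, and $\Lambda\ge\Lambda(0,0)=\log\mu$. We write $\lambda(\varphi)=\Lambda(0,\varphi)$.

\smallskip
\emph{The adsorbing walk.} For a walk in $\HH$, let $v(\omega)=\#\{1\le i\le n:y_i=0\}$. Put
\begin{equation}\label{e:kappa}
\kappa(\alpha)=\lim_n\frac1n\log\sum_{\omega\in\mathcal S_n,\ \omega\subset\HH}e^{\alpha v(\omega)},
\qquad \alpha_c=\sup\{\alpha:\kappa(\alpha)=\log\mu\}.
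\end{equation}
This limit goes back to \cite{HTW82}. Since $\kappa(0)=\log\mu$ and $\kappa(\alpha)\ge\alpha$, the critical point $\alpha_c$ is finite and nonnegative.

\smallskip
\emph{The compressed adsorbing walk.} A \emph{wall bridge} is a walk $\omega\in\mathcal S_n$, $n\ge1$, contained in $\HH$, such that $y_n=0$ and $0<x_i\le x_n$ for $1\le i\le n$. Its \emph{span} is $b(\omega)=x_n$. Put
\begin{gather*}
\rho(\omega)=e^{\alpha v(\omega)-gb(\omega)},\qquad
W_n(\alpha,g)=\sum_{\omega\text{ an $n$-step wall bridge}}\rho(\omega),\\
K_0(\alpha,g)=\lim_n\frac1n\log W_n(\alpha,g)=\sup_n\frac1n\log W_n(\alpha,g),\qquad K=\max\{K_0,\log\mu\}.
\end{gather*}
The limit exists because a concatenation of wall bridges is a wall bridge. The function $K$ is convex, $1$-Lipschitz in each variable, nondecreasing in $\alpha$ and nonincreasing in $g$. Proposition \ref{p:walk} shows that $K(\alpha,0)=\kappa(\alpha)$.

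\subsection{Main results}
We write $f^+=\max\{f,0\}$. Our first theorem is proved in Section \ref{s:formula}. For the upper bound we remove the long excursions from the lower side of the polygon and turn what is left into wall bridges. For the lower bound we assemble polygons from wall bridges and from blocks directed to the north-east.

\begin{theorem}\label{t:formula}
For all $\alpha,f\in\R$, the limit in \eqref{e:psi} exists and
\begin{equation}\label{e:formula}
\psi(\alpha,f)=\min_{g\ge0}\ \max\big\{K(\alpha,g),\ \Lambda(g,f^+/2)\big\}.
\end{equation}
\end{theorem}

The auxiliary force $g$ no longer appears in the description of the phase boundaries, which we obtain in Section \ref{s:phase}.

\begin{theorem}\label{t:phase}
\leavevmode
\begin{enumerate}
\item If $\kappa(\alpha)\le\lambda(f^+/2)$, then $\psi(\alpha,f)=\lambda(f^+/2)$.
\item On the region $\kappa(\alpha)>\lambda(f^+/2)$ we have
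\[
\lambda(f^+/2)<\psi(\alpha,f)<\kappa(\alpha).
\]
There $\psi$ is strictly increasing in $\alpha$, constant in $f$ for $f\le0$, and strictly increasing in $f$ for $f\ge0$.
\end{enumerate}
In particular, $\psi(\alpha,0)>\log\mu$ if and only if $\alpha>\alpha_c$.
\end{theorem}

For $f>0$, the equation $\kappa(\alpha)=\lambda(f/2)$ has a unique solution $\alpha_*(f)$, and $\alpha_*(f)>\alpha_c$ (see Section \ref{s:phase}). The parameter plane thus contains four phases:
\[
\begin{array}{ll}
\text{\emph{free}: }\ f<0,\ \alpha<\alpha_c;\qquad &\text{\emph{adsorbed}: }\ f<0,\ \alpha>\alpha_c;\\[2pt]
\text{\emph{ballistic}: }\ f>0,\ \alpha<\alpha_*(f);\qquad &\text{\emph{mixed}: }\ f>0,\ \alpha>\alpha_*(f).
\end{array}
\]
Our last theorem says that this list is complete and gives the order of the transitions. Its proof, in Section \ref{s:reg}, rests on a renewal structure for compressed wall bridges.

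\begin{theorem}\label{t:reg}
\leavevmode
\begin{enumerate}
\item The function $\psi$ is real analytic in each of the four phases, and it is not analytic at any point of their boundaries.
\item The function $\psi$ is continuously differentiable on $\R^2$. Under the probability measure defined by $Z_n(\alpha,f)$, the vector $(v/n,h/n)$ converges in probability to $\nabla\psi(\alpha,f)$.
\item Both boundaries of the mixed phase are of second order. With constants depending on the fixed parameter,
\begin{align*}
\psi(\alpha,f)-\psi(\alpha,0)&\asymp f^2&&\text{as }f\downarrow0,\text{ for }\alpha>\alpha_c,\\
\psi(\alpha,f)-\lambda(f/2)&\asymp(\alpha-\alpha_*(f))^2&&\text{as }\alpha\downarrow\alpha_*(f),\text{ for }f>0.
\end{align*}
\end{enumerate}
\end{theorem}

By convexity and Theorem \ref{t:phase}, both coordinates of $\nabla\psi$ are positive in the mixed phase. A typical ring there has a number of contacts and a height that are both of order $n$.

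\section{Discussion}\label{s:disc}

\subsection{Background}
Hammersley, Torrie and Whittington \cite{HTW82} established the adsorption transition of the self-avoiding walk. For a walk pulled at its endpoint, the free energy is $\max\{\kappa(\alpha),\lambda(f^+)\}$ \cite{JW13}, and the transition between the adsorbed and ballistic phases is of first order \cite{GJW14}. Every positive force makes the free walk ballistic \cite{B15,IV08}.

Soteros \cite{S92} proved that the free energy of adsorbing polygons exists in the absence of a force. It agrees with that of walks in dimension at least three. In the plane the two differ for large $\alpha$, since at most half of the vertices of a polygon can be contacts. Comparison with walks shows that planar polygons cannot adsorb before $\alpha_c$. To our knowledge, the converse had not been proved.

The closest work is that of Guttmann, Janse van Rensburg, Jensen and Whittington \cite{GJJW18}, who introduced the pulled ring model. They determine its phase diagram in dimension at least three. In the plane they give upper and lower bounds on the free energy, together with Monte Carlo and series evidence for a mixed phase. A directed analogue built from staircase polygons was solved by Beaton \cite{B17} and also has such a phase.

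\subsection{Discussion of the results}
Formula \eqref{e:formula} can be read as a balance of forces, in the spirit of the Winterbottom construction \cite{W67}. The lower side of the ring gains energy by spreading along the wall. In doing so it stretches the upper side, which compresses it in return. If $g$ is the horizontal force exchanged, each half of the upper side is pulled by the vector $(g,f^+/2)$, up to a reflection. Monomers pass from one side to the other until the two free energies agree.

This picture explains the two main features of the diagram. Stretching a free walk slightly costs very little, so the upper side cannot delay adsorption. And the attached part of the ring shrinks gradually as $f$ increases, so detachment is continuous, in contrast with the case of linear chains.

The proofs use the unfolding of Hammersley and Welsh \cite{HW62}. Lemma \ref{l:strict} is the argument of \cite{B15} with a transverse force added, and Proposition \ref{p:analytic} uses a counting argument of the type introduced by Kesten \cite{K63}. The point requiring care is that compressed walks cannot be unfolded, because unfolding increases the span that $g$ penalizes. We remove their long excursions instead. A comparable removal of long pieces was used for prudent walks in \cite{PT16}. Only Theorem \ref{t:reg} needs deeper inputs, which are stated in Section \ref{s:reg}.

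\subsection{Open problems}
\begin{enumerate}
\item Decide whether $\psi(\alpha,0)-\log\mu$ and $\kappa(\alpha)-\log\mu$ vanish at the same rate as $\alpha\downarrow\alpha_c$.
\item Prove that a ring in the mixed phase, rescaled by $n$, converges to an isosceles triangle standing on the wall, and describe its fluctuations.
\end{enumerate}

\section{Decomposition of a polygon}\label{s:dec}

\subsection{Unfolded walks and blocks}
The following statement is classical; see \cite{HW62} and \cite[Section 3.1]{MS93}.

\begin{lemma}\label{l:unfold}
There are a constant $C_0$ and maps $\omega\mapsto\omega^*$ from $\mathcal S_n$ to itself, at most $e^{C_0\sqrt n}$-to-one, such that $y_i^*=y_i$ and $0\le x_i^*\le x_n^*$ for all $i$, and $x_n^*\ge x_n$.
\end{lemma}

\begin{proof}
Reflect, in the leftmost column of the walk, the part that precedes the first visit to that column. Repeat until the starting point is leftmost. Then reflect repeatedly the part that follows the last visit to the rightmost column, until the endpoint is rightmost, and translate the start to $0$. Each reflection preserves heights and self-avoidance and increases $x_n-x_0$. At each end, the widths of the reflected parts are distinct positive integers with sum at most $n$. These two sets of widths allow us to undo the map, and there are $e^{O(\sqrt n)}$ choices for them.
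\end{proof}

\begin{definition}
Let $p\ge1$ and $q\ge0$. A \emph{$(p,q)$-block} is a self-avoiding walk from $0$ to $(p,q)$ whose vertices, except the first, lie in $(0,p]\times[0,q]$.
\end{definition}

\begin{lemma}\label{l:block}
Let $g,\varphi\ge0$ and $\varepsilon>0$. For every large $m$ there is a pair $(p,q)$ such that the number $r$ of $m$-step $(p,q)$-blocks satisfies
\begin{equation}\label{e:block}
r\,e^{gp+\varphi q}\ge e^{m(\Lambda(g,\varphi)-\varepsilon)}.
\end{equation}
\end{lemma}

\begin{proof}
Take a walk in $\mathcal S_{m-1}$. Apply Lemma \ref{l:unfold} with the coordinates exchanged, then as stated, and prepend an east step. The second unfolding does not change heights, so the result is a block. Neither coordinate of the endpoint has decreased, and the map is at most $e^{2C_0\sqrt m}$-to-one. It remains to choose the best of the at most $(m+1)^2$ endpoints.
\end{proof}

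Consider a concatenation of $2N$ such blocks, $N$ of which are turned upside down. We call it a \emph{roof} if the reflected blocks are the last $N$, and a \emph{level chain} if they are those of even rank. Apart from their first vertices, the blocks occupy disjoint sets of columns. Hence both objects are wall bridges of span $2Np$. A roof has height $Nq$ and a level chain has height $q$. There are $r^{2N}$ of each kind.

\subsection{Arcs and excursions}
An \emph{arc} is a self-avoiding walk in $\HH$ that starts at $0$, ends on the wall, and visits its contacts in increasing order of abscissa. We define $b$ and $\rho$ for arcs as for wall bridges. An \emph{excursion} is the part of an arc between two consecutive contacts; a step along the wall counts as an excursion. The weight $\rho$ is the product of the weights of the excursions.

\begin{lemma}\label{l:order}
A self-avoiding walk in $\HH$ from $0$ to $(b,0)$ whose contacts have abscissae in $[0,b]$ is an arc. In particular, every wall bridge is an arc.
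\end{lemma}

\begin{proof}
Suppose that the walk visits $(c,0)$ before $(c',0)$, with $c'<c$. Then $0<c'<c<b$. The subwalks from $0$ to $(c,0)$ and from $(c',0)$ to $(b,0)$ are disjoint paths in a half-plane with interlaced endpoints on its boundary. This contradicts the Jordan curve theorem.
\end{proof}

\subsection{The two sides of a polygon}

\begin{lemma}\label{l:split}
Translate $P\in\mathcal P_n$ so that its leftmost contact is $0$, and let $(b,0)$ be its rightmost contact. Then $P$ is the union of two walks from $0$ to $(b,0)$: an arc $\eta$ with $v(\eta)=v(P)-1$, and a walk $\zeta$ that reaches the height $h(P)$.
\end{lemma}

\begin{proof}
A contact has at most one vertical edge, so $b\ge1$. Let $t$ be a highest vertex of $P$; it is not on the wall. Of the two sides of $P$ joining $0$ to $(b,0)$, let $\zeta$ be the one through $t$ and $\eta$ the other.

Suppose that $\zeta$ has a contact $(c,0)$ with $0<c<b$. Join the vertical half-line below $(c,0)$, the part of $\zeta$ between $(c,0)$ and $t$, and the vertical half-line above $t$. This gives a doubly infinite simple curve. It separates $0$ from $(b,0)$, because the path joining these points through the row $y=-1$ crosses it exactly once. But $\eta$ avoids this curve, a contradiction. Thus all contacts of $P$ lie on $\eta$, and $\eta$ is an arc by Lemma \ref{l:order}.
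\end{proof}

\section{Proof of Theorem \ref{t:phase}}\label{s:phase}

We first establish some strict monotonicity properties and solve the minimization problem in \eqref{e:formula}. Theorem \ref{t:formula} is used only in the last two paragraphs of this section.

\begin{lemma}\label{l:strict}
For every $\varphi\in\R$, the map $g\mapsto\Lambda(g,\varphi)$ is strictly increasing on $[0,\infty)$. The same holds with the two variables exchanged.
\end{lemma}

\begin{proof}
Let $B_u(z)$ be the sum of $z^ne^{\varphi y_n}$ over all walks, of any length $n\ge1$, with $0<x_i\le x_n=u$ for $1\le i\le n$. Concatenation gives $B_u(z)^j\le B_{ju}(z)$.

Suppose that $\Lambda(g',\varphi)=\Lambda(g,\varphi)=s$ with $g'>g\ge0$. For $z<e^{-s}$ we have $\sum_uB_u(z)e^{g'u}\le\sum_nc_n(g',\varphi)z^n<\infty$, which forces $B_u(z)\le e^{-g'u}$ for every $u$. By monotone convergence, this bound also holds at $z=e^{-s}$. Fix this value of $z$. Then $S=\sum_uB_u(z)e^{gu}$ is finite.

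Take a walk with $x_i>0$ for $i\ge1$. Cut it at its last rightmost point, then at the last leftmost point of the remainder, and so on. Up to reflections in vertical lines, the pieces are counted by the $B_u$. Their spans are strictly decreasing and add up to at least $x_n$. So these walks, together with the empty walk, have total weight
\[
\sum z^ne^{gx_n+\varphi y_n}\le\prod_{u\ge1}\big(1+B_u(z)e^{gu}\big)\le e^S.
\]

Now cut an arbitrary walk at its last leftmost point. The second part is of the type just considered. So is the first part, once it is reversed, turned upside down and preceded by an east step. This operation preserves its vertical displacement and increases its horizontal displacement. Hence $\sum_nc_n(g,\varphi)z^n\le z^{-1}e^{2S}<\infty$. This is impossible, since $c_n(g,\varphi)\ge e^{ns}$ for every $n$.
\end{proof}

We turn to $K$. Let $g\ge0$. A wall bridge satisfies $v\le b$, so
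\begin{equation}\label{e:shift}
K(\alpha,g+\delta)\le K(\alpha-\delta,g)\quad(\delta\ge0),\qquad\text{and in particular}\quad K(\alpha,g)\le\kappa(\alpha-g).
\end{equation}
Moreover, $K(\alpha,g)=\log\mu$ for $\alpha\le0$, because then $W_n\le c_n$. Suppose that $\theta=K(\alpha,g)-\log\mu$ is positive. Then $\alpha>0$, and convexity in $\alpha$ gives
\begin{equation}\label{e:slope}
K(\alpha,g+\delta)\le K(\alpha-\delta,g)\le K(\alpha,g)-\delta\theta/\alpha\qquad(0\le\delta\le\alpha).
\end{equation}
Thus, wherever it exceeds $\log\mu$, the function $K$ is strictly increasing in $\alpha$ and strictly decreasing in $g$. In particular, $\kappa$ is strictly increasing on $[\alpha_c,\infty)$. Since $\lambda(f/2)>\log\mu$ for $f>0$, the number $\alpha_*(f)$ is well defined and exceeds $\alpha_c$.

Set $\varphi=f^+/2$. If $\kappa(\alpha)\le\lambda(\varphi)$, the minimum in \eqref{e:formula} is attained at $g=0$ and equals $\lambda(\varphi)$. Suppose instead that $\kappa(\alpha)>\lambda(\varphi)$. The continuous function $g\mapsto K(\alpha,g)-\Lambda(g,\varphi)$ is strictly decreasing and positive at $0$. By \eqref{e:shift}, it is negative at $g=\alpha$. So there is a unique $g_*=g_*(\alpha,\varphi)>0$ such that
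\begin{equation}\label{e:gstar}
K(\alpha,g_*)=\Lambda(g_*,\varphi)=:\Psi(\alpha,\varphi),
\end{equation}
and the minimum in \eqref{e:formula} equals $\Psi(\alpha,\varphi)$. Lemma \ref{l:strict} and \eqref{e:slope} give
\begin{equation}\label{e:between}
\log\mu\le\lambda(\varphi)<\Psi(\alpha,\varphi)<\kappa(\alpha).
\end{equation}

By Theorem \ref{t:formula}, this proves part (1) and the inequalities in part (2). Formula \eqref{e:formula} also shows that $\psi$ is nondecreasing in both variables and depends on $f$ only through $f^+$.

Suppose that $\Psi(\alpha,\varphi)=\Psi(\alpha',\varphi)$ with $\alpha<\alpha'$. By Lemma \ref{l:strict}, the two values of $g_*$ coincide. Then $K(\alpha,g_*)=K(\alpha',g_*)>\log\mu$, which is impossible. Likewise, suppose that $\Psi(\alpha,\varphi)=\Psi(\alpha,\varphi')$ with $0\le\varphi<\varphi'$. By \eqref{e:slope}, the two values of $g_*$ coincide. Then $\Lambda(g_*,\varphi)=\Lambda(g_*,\varphi')$, contrary to Lemma \ref{l:strict}. \qed

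\section{Proof of Theorem \ref{t:formula}}\label{s:formula}

Throughout this section, $\varphi=f^+/2$. Steps 1 and 2 give the upper bound and Steps 3 and 4 the lower bound.

\subsection{Step 1: removing the long excursions}
An arc may overhang its endpoints by a distance comparable to its length. We show that this brings no gain over wall bridges. The estimate is stated in a sharper form, which will also serve in Section \ref{s:reg}.

\begin{proposition}\label{p:long}
Let $\alpha\in\R$, $g\ge0$ and $\varepsilon>0$, and write $K=K(\alpha,g)$. There is an integer $M$ such that, for all large $n$ and all $\ell\ge0$, the following holds. The $n$-step arcs whose excursions longer than $M$ have total length at least $\ell$ have total $\rho$-weight at most
\[
\exp\big(nK-\ell(K-\log\mu)+\varepsilon n\big).
\]
\end{proposition}

\begin{proof}
Let $J$ be a large integer, to be fixed below, and put $M=4^J$. For an $n$-step arc, let $N_j$ be the number of excursions longer than $2^j$. An excursion of length $k$ contributes at most $2k$ to $\sum_j2^jN_j$, so this sum is at most $2n$. Hence there is $j\in\{J+1,\dots,2J\}$ such that $L=2^j$ and $N=N_j$ satisfy
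\[
LN\le 2n/J.
\]
Fix $j$. Fix also the starting and ending times of the $N$ excursions longer than $L$, and let $\ell'\ge\ell$ be their total length. Removing them leaves $N+1$ arcs, possibly of length zero, all of whose excursions have length at most $L$.

Such an arc, of span $b$, lies in the columns $[-L,b+L]$, and its contacts lie in $[0,b]$. Prepending $L+1$ east steps and appending $L$ east steps therefore turns it into a wall bridge. This operation is injective. So the arcs of this kind with $k$ steps have total weight at most
\[
e^{(|\alpha|+g)(2L+1)}\,W_{k+2L+1}(\alpha,g)\le e^{kK+C(2L+1)},\qquad C=K+|\alpha|+g.
\]
A removed excursion has positive span, hence weight at most $e^{|\alpha|}$. If its length is $k$, there are at most $c_k\le e^{k(\log\mu+\varepsilon/4)}$ choices for it, provided that $J$ is large.

For the fixed $j$ and the fixed times, the total weight is thus at most
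\[
\exp\Big((n-\ell')K+\ell'\log\mu+\frac{\varepsilon n}4+(3C+|\alpha|)\Big(\frac{2n}J+4^J\Big)\Big).
\]
Since $N\le n/J$, the number of choices for $j$ and the times is at most $J\big(\sum_{i\le n/J}\binom{n+1}i\big)^2$. Take $J$ large and then $n$ large. The claim follows, because $K\ge\log\mu$ and $\ell'\ge\ell$.
\end{proof}

\subsection{Step 2: the upper bound}
Fix $g\ge0$, and let $A_n$ be the total $\rho$-weight of the $n$-step arcs. Proposition \ref{p:long} with $\ell=0$ gives $\limsup\frac1n\log A_n\le K(\alpha,g)$.

Split $P\in\mathcal P_n$ as in Lemma \ref{l:split}, and cut $\zeta$ at a vertex $(u,h)$ of height $h=h(P)$. The two parts of $\zeta$ have displacements $(u,h)$ and $(b-u,-h)$. Since $f\le2\varphi$,
\[
e^{\alpha v(P)+fh}\le e^{\alpha}\,\rho(\eta)\,e^{gu+\varphi h}\,e^{g(b-u)+\varphi h}.
\]
The three walks determine $P$, so
\[
Z_n(\alpha,f)\le e^\alpha\sum_{n_0+n_1+n_2=n}A_{n_0}\,c_{n_1}(g,\varphi)\,c_{n_2}(g,-\varphi).
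\]
Therefore, for every $g\ge0$,
\begin{equation}\label{e:upper}
\limsup_n\frac1n\log Z_n(\alpha,f)\le\max\{K(\alpha,g),\Lambda(g,\varphi)\}.
\end{equation}

\subsection{Step 3: closing two wall bridges}
Let $\eta$ and $\zeta$ be wall bridges of the same span $b$, and let $H$ be an integer larger than the height of $\eta$. Follow $\eta$, step east to $(b+1,0)$, go north to $(b+1,H)$, and step west to $(b,H)$. Then follow $\zeta+(0,H)$ backwards to $(0,H)$ and go south to $0$.

The result is a polygon $P(\eta,\zeta,H)$. Indeed, the two bridges occupy disjoint sets of rows, they avoid the column $b+1$, and they meet the column $0$ only at their first vertices. This polygon has $|\eta|+|\zeta|+2H+2$ edges and $v(\eta)+2$ contacts. Its height is $H$ plus the height of $\zeta$. For fixed $H$, it determines $\eta$ and $\zeta$.

In Step 4, $\eta$ will have bounded height, and $|\eta|+|\zeta|$ will be $J$ times a fixed even integer. By choosing $J$ and a bounded $H$, we can then obtain any large even length $n$, with $|\eta|+|\zeta|=n-O(1)$.

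\subsection{Step 4: the lower bounds}
We first show that, for every $g\ge0$,
\begin{equation}\label{e:lower1}
\liminf_n\frac1n\log Z_n(\alpha,f)\ge\min\{K_0(\alpha,g),\Lambda(g,\varphi)\}.
\end{equation}
Call the right-hand side $s$, and fix $\varepsilon>0$. For large $m$, choose $(p,q)$ and $r$ as in \eqref{e:block}. By the pigeonhole principle, there is also a span $\beta\ge1$ such that the sum $w$ of $e^{\alpha v}$ over the $m$-step wall bridges of span $\beta$ satisfies
\[
w\,e^{-g\beta}\ge e^{m(K_0(\alpha,g)-\varepsilon)}.
\]
Let $\eta$ be a concatenation of $2Jp$ of these wall bridges. Let $\zeta$ consist of $2J\beta$ blocks, arranged as a roof if $f>0$ and as a level chain if $f\le0$. Both walks have span $2Jp\beta$, and $\eta$ has height at most $m$. In either case, the polygon $P=P(\eta,\zeta,H)$ satisfies $fh(P)=2J\beta\varphi q+O(1)$. For some $c>0$ independent of $n$, we obtain
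\[
Z_n(\alpha,f)\ge c\,w^{2Jp}\,(re^{\varphi q})^{2J\beta}
=c\,(we^{-g\beta})^{2Jp}\,(re^{gp+\varphi q})^{2J\beta}
\ge c\,e^{2Jm(p+\beta)(s-\varepsilon)}.
\]
Since $2Jm(p+\beta)=n-O(1)$, this proves \eqref{e:lower1}.

We next show that
\begin{equation}\label{e:lower2}
\liminf_n\frac1n\log Z_n(\alpha,f)\ge\lambda(\varphi).
\end{equation}
Apply Lemma \ref{l:block} to the force $(\varphi,0)$, so that $re^{\varphi p}\ge e^{m(\lambda(\varphi)-\varepsilon)}$. Let $\eta$ and $\zeta$ be level chains of $2J$ blocks each. There are $r^{4J}$ polygons $P(\eta,\zeta,H)$. They have bounded height and width $2Jp+1$.

If $f>0$, exchange the two coordinates. The new polygons have $H+1$ contacts and height $2Jp+1$. Their total weight is at least $c\,(re^{\varphi p})^{4J}$.

If $f\le0$, build the polygons with $n-2$ edges and raise them by one unit. Replace the first edge of $\eta$ by the other three sides of the unit square below it. The new polygons have two contacts and bounded height. Their total weight is at least $c\,r^{4J}$, and here $\varphi=0$. As $4Jm=n-O(1)$, we get \eqref{e:lower2} in both cases.

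\subsection{Step 5: conclusion}
If $\kappa(\alpha)\le\lambda(\varphi)$, then \eqref{e:upper} at $g=0$ matches \eqref{e:lower2}. Otherwise, take $g=g_*$ from \eqref{e:gstar}. By \eqref{e:between} we have $K(\alpha,g_*)>\log\mu$, so $K(\alpha,g_*)=K_0(\alpha,g_*)$. Then \eqref{e:upper} matches \eqref{e:lower1}. In both cases the limit exists and equals the minimum in \eqref{e:formula}. \qed

\section{Proof of Theorem \ref{t:reg}}\label{s:reg}

We use two published results on the walk without a wall.
\begin{enumerate}
\item[(A)] On the open set $\{\Lambda>\log\mu\}$, the function $\Lambda$ is real analytic and has a positive definite Hessian. This is part of the Ornstein--Zernike theory of the ballistic phase \cite{IV08,IV10}; see also \cite{CC86}.
\item[(B)] For every $t>0$ there is $\varepsilon>0$ such that, for large $n$, at most $e^{-\varepsilon n}c_n$ walks in $\mathcal S_n$ reach distance $tn$ from the origin \cite[Theorem 1.1]{DH13}.
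\end{enumerate}
By Lemma \ref{l:strict}, the set in (A) is $\R^2\setminus\{0\}$. By (B), we have $\Lambda(F)\le\log\mu+t|F|$ whenever $|F|\le\varepsilon$. Hence $\Lambda$ is also differentiable at $0$, with zero gradient.

\subsection{Renewal structure of compressed wall bridges}

\begin{proposition}\label{p:analytic}
If $g\ge0$ and $K(\alpha,g)>\log\mu$, then $K$ is real analytic near $(\alpha,g)$.
\end{proposition}

\begin{proof}
A contact $\omega_i$ of an $n$-step wall bridge, with $0<i<n$, is a \emph{break point} if $x_j\le x_i$ for $j<i$ and $x_j>x_i$ for $j>i$. A wall bridge without break points is \emph{irreducible}. Let $I_n$ be the total $\rho$-weight of the irreducible $n$-step wall bridges. Write $K=K(\alpha,g)$ and $\theta=K-\log\mu$. We claim that
\begin{equation}\label{e:gap}
\limsup_n\frac1n\log I_n<K.
\end{equation}

Recall that $\alpha>0$, and put $\delta=\theta/(2\alpha)$. The wall bridges with $v\le\delta n$ have total weight at most $c_ne^{\theta n/2}=e^{n(K-\theta/2)+o(n)}$. Next, apply Proposition \ref{p:long} with $\varepsilon=\theta\delta/16$, and call an excursion \emph{long} if its length exceeds the resulting $M$. The wall bridges whose long excursions have total length at least $\delta n/8$ have weight at most $e^{n(K-\theta\delta/16)}$. It remains to bound the weight $I_n'$ of the irreducible wall bridges in neither of these two classes.

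Let $\omega$ be such a bridge. A contact $\omega_i$, $0<i<n$, is \emph{clear} if no long excursion visits its column. Long excursions visit at most $\delta n/4$ columns, and distinct contacts lie in distinct columns. So for large $n$ there are at least $\delta n/2$ clear contacts.

Choose a set $X$ of $k$ clear contacts and cut $\omega$ at these points. A piece running from $(a,0)$ to $(a',0)$ stays in the columns $[a-M,a'+M]$. Indeed, its long excursions cannot cross the columns of $X$, and each of its other excursions stays within distance $M$ of its own endpoints. Put $D=2M+1$, and insert a run of $D$ east steps at each point of $X$. The pieces now occupy disjoint sets of columns, and they meet the runs only at their own endpoints. We obtain a wall bridge $\omega'$ with $n+Dk$ steps and weight $e^{(\alpha-g)Dk}\rho(\omega)$.

In each run, the vertex reached after $M$ steps is a break point of $\omega'$. The pair $(\omega,X)$ is determined by $\omega'$ and these $k$ vertices. We check that $\omega'$ has few other break points. Let $(a,0)$ be a non-terminal contact of $\omega$ at distance more than $M$ from $X$. As $\omega$ is irreducible, some earlier vertex has abscissa larger than $a$, or some later vertex has abscissa at most $a$. By the bound on the columns of the pieces, this vertex belongs to the same piece as $(a,0)$. So the contact does not become a break point. Hence $\omega'$ has at most $k(D+1+2M)=2Dk$ break points, and it has at most $4^{Dk}$ preimages. This gives
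\[
\binom{\lceil\delta n/2\rceil}{k}\,e^{(\alpha-g)Dk}\,I_n'\le4^{Dk}\,W_{n+Dk}(\alpha,g)\le4^{Dk}e^{K(n+Dk)}.
\]
With $C_1=(4e^{K+g})^D$, we deduce that $I_n'\le e^{Kn}\big(2kC_1/(\delta n)\big)^k$. The choice $k=\lfloor\delta n/(4C_1)\rfloor$ yields $I'_n\le2^{-k}e^{Kn}$, which proves \eqref{e:gap}.

Every wall bridge factors uniquely into irreducible ones. With $I(z)=\sum_nI_nz^n$, we therefore have
\[
1+\sum_{n\ge1}W_nz^n=\sum_{j\ge0}I(z)^j.
\]
The left-hand side has radius of convergence $e^{-K}$, and by \eqref{e:gap} the radius of $I$ is larger. So $I(e^{-K})=1$. Since $v,b\le n$, the bound \eqref{e:gap} also shows that $I$ is jointly analytic in $z$ and the two parameters near $(e^{-K},\alpha,g)$. Moreover, $\partial_zI>0$ there. For nearby real parameters, the positive root of $I=1$ is $e^{-K_0}$, and $K_0>\log\mu$ by continuity. The implicit function theorem completes the proof.
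\end{proof}

\subsection{Analyticity}
In the free phase $\psi$ is constant. In the ballistic phase it equals $\lambda(f/2)$, which is analytic by (A).

Define $g_*$ and $\Psi$ by \eqref{e:gstar} on the open set $\mathcal O=\{(\alpha,\varphi)\in\R^2:\kappa(\alpha)>\lambda(\varphi)\}$. Both functions are even in $\varphi$. Both sides of \eqref{e:gstar} are analytic near the solution, by Proposition \ref{p:analytic} and (A). Also, $\partial_gK<0\le\partial_g\Lambda$ there, by \eqref{e:slope}. So $g_*$ and $\Psi$ are analytic on $\mathcal O$. Since $\psi(\alpha,f)=\Psi(\alpha,f^+/2)$, this covers the adsorbed and mixed phases.

Each boundary point lies on a line, parallel to one of the axes, along which $\psi$ is constant on one side of the point and strictly larger on the other. This follows from Theorem \ref{t:phase} and Lemma \ref{l:strict}. Hence $\psi$ is not analytic at such a point, and part (1) is proved.

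\subsection{Differentiability}
Fix $(\alpha_0,f_0)$ and put $G(f)=\lambda(f^+/2)$. If $\kappa(\alpha_0)>G(f_0)$, then $\psi(\alpha,f)=\Psi(\alpha,f^+/2)$ nearby. This is differentiable even when $f_0=0$, because $\Psi$ is even in $\varphi$.

Suppose that $\kappa(\alpha_0)\le G(f_0)$, and put $\Delta=|\alpha-\alpha_0|+|f-f_0|$. For small $\Delta$, we claim that there is a nonnegative $g=O(\Delta)$ with $\kappa(\alpha-g)\le G(f)$. If $f_0\le0$, then $\alpha_0\le\alpha_c$ and $g=\Delta$ works. If $f_0>0$, then $\alpha_0\le\alpha_*(f_0)$. By \eqref{e:slope}, there is $c>0$ such that $\kappa(\alpha_*(f_0)-t)\le G(f_0)-ct$ for small $t\ge0$. As $G(f)\ge G(f_0)-\Delta$, the choice $g=\Delta+\Delta/c$ works.

By \eqref{e:formula} and \eqref{e:shift},
\[
G(f)\le\psi(\alpha,f)\le\Lambda(g,f^+/2).
\]
The function $\Lambda$ is differentiable at $(0,f_0^+/2)$, and its first partial derivative vanishes there by symmetry. Hence $\psi(\alpha,f)=G(f)+o(\Delta)$. The function $G$ is differentiable on $\R$, so $\psi$ is differentiable at $(\alpha_0,f_0)$.

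As a limit of convex functions, $\psi$ is convex, and a differentiable convex function is $C^1$. The convergence of $(v/n,h/n)$ follows from the exponential Chebyshev inequality. This proves part (2).

\subsection{Order of the transitions}
Let $\alpha>\alpha_c$. Differentiate \eqref{e:gstar} twice in $\varphi$ at $\varphi=0$, where $\partial_\varphi g_*=0$. This gives
\[
\partial_\varphi^2\Psi(\alpha,0)=\frac{\partial_gK}{\partial_gK-\partial_g\Lambda}\;\partial_\varphi^2\Lambda,
\]
with the right-hand side evaluated at $g=g_*(\alpha,0)$ and $\varphi=0$. It is positive by \eqref{e:slope} and (A). Hence $\psi(\alpha,f)-\psi(\alpha,0)\asymp f^2$ as $f\downarrow0$.

Now let $f>0$, $\varphi=f/2$ and $t=\alpha-\alpha_*(f)>0$. By \eqref{e:shift}, we have $K(\alpha,t)\le\lambda(\varphi)\le\Lambda(t,\varphi)$, so $g_*\le t$. On the other hand, convexity and the Lipschitz bounds give, for some $c>0$,
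\[
\lambda(\varphi)+ct-g_*\le\kappa(\alpha)-g_*\le K(\alpha,g_*)=\Lambda(g_*,\varphi)\le\lambda(\varphi)+g_*.
\]
Thus $g_*\asymp t$. By (A) and symmetry,
\[
\psi(\alpha,f)-\lambda(\varphi)=\Lambda(g_*,\varphi)-\Lambda(0,\varphi)\asymp g_*^2\asymp t^2\qquad\text{as }t\downarrow0.
\]
This proves part (3). \qed

\section{Free energy of the adsorbing walk}\label{s:walk}

The following proposition is essentially contained in \cite{HTW82}. We include its proof, which uses only Lemmas \ref{l:unfold} and \ref{l:block}.

\begin{proposition}\label{p:walk}
The limit in \eqref{e:kappa} exists and equals $K(\alpha,0)$.
\end{proposition}

\begin{proof}
Let $Q_n$ be the sum in \eqref{e:kappa}. Wall bridges contribute to it, so $Q_n\ge W_n(\alpha,0)$. A north step followed by a block gives a walk in $\HH$ with $v=0$. By Lemma \ref{l:block} with $g=\varphi=0$, there are at least $\mu^ne^{-o(n)}$ such walks. Hence $\liminf\frac1n\log Q_n\ge K(\alpha,0)$.

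Conversely, cut a walk in $\HH$ at its last contact, say at time $k$. Unfold the first part by Lemma \ref{l:unfold} and prepend an east step. Heights are preserved, so we obtain a wall bridge with $k+1$ steps and with $v$ increased by one. The second part is an $(n-k)$-step walk with no further contact. Therefore
\[
Q_n\le\sum_{k=0}^ne^{C_0\sqrt k-\alpha}\,W_{k+1}(\alpha,0)\,c_{n-k},
\]
and $\limsup\frac1n\log Q_n\le\max\{K_0(\alpha,0),\log\mu\}=K(\alpha,0)$.
\end{proof}

\end{document}
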